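# Sharp minimum of scattering entanglement in heavy-target and fast collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A collision generally entangles the particles that take part in it, by an amount that depends on how their wave packets were prepared. The known rule for keeping this amount small is to match masses and widths so that $m_1\sigma_1^2=m_2\sigma_2^2$, and matched packets have been conjectured to minimize the entanglement entropy in any dimension $D$. Here we disprove the conjecture for every $D\ge2$ and every mass ratio. We then find the actual minimum over localized target states, Gaussian or not, with its sharp leading constant. We do so for a heavy target at any speed and for arbitrary masses at high speed. The optimal width is set by the uncertainty in the time of impact, and it improves on matching by an unbounded factor. In one dimension, it can remove the recoil entanglement that had been regarded as unavoidable.

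---

Collisions are among the most common causes of decoherence. A scattered particle carries away information about its target, and the target is left in a mixed state [1,2]. A standard way to identify the states that best survive such an interaction is to ask which ones produce the least entropy [3]. For a single collision, the question is how to prepare the target, given the projectile and the interaction.

The best known answer goes back to Schulman [4], who observed that reflection leaves two Gaussian packets unentangled when their masses and widths satisfy

$$m_1\sigma_1^2=m_2\sigma_2^2. \tag{1}$$

We call such packets matched. Their role has been worked out for hard cores [5], for other one-dimensional potentials [6], and for repeated collisions [7]. Nicolaou, Xu, and Motter [8] found that Eq. (1) minimizes the entropy in a family of Dirac delta collisions, and they attributed the remainder to unavoidable recoil. They also noted that matched packets factorize in center-of-mass coordinates, and conjectured that such packets minimize the entropy in higher dimensions.

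Work in higher dimensions has related purity and entropy to scattering lengths and cross sections [9–13]. The decoherence of a heavy particle in a prescribed state has also been derived rigorously [14]. These studies evaluate the entanglement of chosen packets and do not bound it over all preparations. The one-dimensional argument for Eq. (1) is limited as well, since it assumes that the target's momentum is sharp enough to reveal the recoil. A heavy target can violate this assumption and still have a sharp velocity.

Here we show that the optimal target obeys a different relationship,

$$m_1\sigma_1^2=\frac{\sigma_2}{2v}, \tag{2}$$

where particle 1 is the target, $v$ is the relative speed, and $\hbar=1$. The least entropy is

$$S_{\min}\simeq\lambda_*\ln\frac1{\lambda_*},\qquad \lambda_*=\frac{\sigma_2\langle\Delta_q^2\rangle}{m_1v}, \tag{3}$$

where $\langle\Delta_q^2\rangle$ is the mean square momentum transfer and $\simeq$ denotes equality to leading order. Equation (2) does not involve the potential. It is the standard quantum limit for a free mass [15] over the time $\sigma_2/v$, which is the uncertainty in the projectile's arrival.

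We prove Eqs. (2) and (3) for $D\ge2$ in two limits. The first is a heavy target struck by a packet many wavelengths wide, and it follows from a general formula for heavy targets. The second is a fast collision at any mass ratio, where Eq. (2) fixes the widths transverse to the beam.

Throughout, the particles are distinguishable and spinless, and widths are standard deviations of position. We write $\varepsilon=m_2/(m_1+m_2)$, $\mu=\varepsilon m_1$, and $k=\mu v$. The relative variables are

$$y=x_2-x_1,\qquad q=(1-\varepsilon)p_2-\varepsilon p_1 .$$

They form a vector $Z=(y,q)$ with $[Z_a,Z_b]=iJ_{ab}$. The scattering operator $\mathcal S$ of a potential $V(y)$ leaves the center of mass unchanged and acts as a unitary $s$ on the relative motion. The incoming asymptote is $\Psi=\phi\otimes\psi$, specified at the nominal collision time $t=0$. We denote by $S_\infty$ the von Neumann entropy of either particle in the outgoing asymptote $\mathcal S\Psi$.

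The collision displaces the relative variables by the kicks $\Delta=s^\dagger Zs-Z=(\Delta_y,\Delta_q)$. Conservation of the center-of-mass variables gives the exact relations

$$\mathcal S^\dagger x_1\mathcal S=x_1-\varepsilon\Delta_y,\qquad \mathcal S^\dagger p_1\mathcal S=p_1-\Delta_q. \tag{4}$$

We call $s$ regular if it keeps variances finite, in the sense that $\|ZsF\|\le C(\|F\|+\|ZF\|)$ for all $F$. Appendix D proves regularity for every smooth central potential of finite range in $D\ge2$.

We begin in one dimension. Let the target be a real Gaussian centered at the origin, so that $x_1/(2\sigma_1)+i\sigma_1p_1$ annihilates it. Equation (4) gives the mean occupation $\bar n$ of this oscillator mode after the collision. A thermal state has the largest entropy at given occupation, so at every mass ratio

$$S_\infty\le(\bar n+1)\ln(\bar n+1)-\bar n\ln\bar n,\qquad 
\bar n=\Big\|\Big(\frac{\varepsilon\Delta_y}{2\sigma_1}+i\sigma_1\Delta_q\Big)\Psi\Big\|^2. \tag{5}$$

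For the model of Ref. [8], $V=V_0\delta(y)$ with $V_0>0$, we have $s=1+\rho(1+\mathcal P)$. Here $\mathcal P$ reverses $y$, and $\rho(q)=\mu V_0/(i|q|-\mu V_0)$. It follows that

$$s\Delta_q=2\rho q\mathcal P,\qquad s\Delta_y=2\rho y\mathcal P+i\rho'(1+\mathcal P). \tag{6}$$

Since $|\rho|\le1$ and $|\rho'|\le1/(\mu V_0)$, this $s$ is regular. Take a Gaussian projectile centered at the origin with mean relative momentum $k$. Fix $k$ and $\mu V_0$, and let $\varepsilon\to0$ with

$$\varepsilon^{-1/2}\ll k\sigma_2\ll\varepsilon^{-1}.$$

Under either Eq. (1) or Eq. (2), the spread of $q$ vanishes. Both targets therefore give the same limiting reflection and transmission probabilities, $R=|\rho(k)|^2$ and $T=1-R$.

Under Eq. (1), the spreads of $p_1$ and $p_2$ also vanish. The outgoing momenta concentrate at $(0,k)$ with probability $T$ and at $(2k,-k)$ with probability $R$. The mutual information of local measurements cannot exceed $S_\infty$, by the Holevo bound [16], so

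$$\liminf S_\infty\ge -R\ln R-T\ln T .$$

Under Eq. (2), we have $\sigma_1^2=\varepsilon\sigma_2/(2k)$, $\|q\Psi\|\to k$, and $\|y\Psi\|\simeq\sigma_2$. Equations (5) and (6) then give

$$\bar n\le[8+o(1)]\,\varepsilon k\sigma_2\to0,\qquad S_\infty\to0 .$$

A collision that reflects half of the projectile wave can thus create arbitrarily little entanglement, while the matched target gives at least $\ln2$ in the limit.

We next determine the minimum for a heavy target in any dimension. Let $s$ be regular, let $\psi$ be any normalized Schwartz function, and let $\varepsilon\to0$ with $\psi$, $V$, and $\mu$ fixed. Regarding $\psi$ as a function of $y$, define the covariance of the kicks by

$$\Gamma_{ab}=\langle\Delta_a\psi,\Delta_b\psi\rangle-\langle\Delta_a\rangle\langle\Delta_b\rangle,\qquad 
A=\operatorname{Re}\Gamma,\qquad B=\sum_{j=1}^D\operatorname{Im}\Gamma_{j,D+j}.$$

Some constraint on the target is needed, because a target moved out of the beam is trivially unentangled. We require only that its position and velocity tend to zero in mean square, that is, $\langle x_1^2+\varepsilon^2p_1^2\rangle\to0$. All such targets produce the same limiting projectile state $s\psi$. Appendix B shows that every such family of target states satisfies

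$$S_\infty\ge[\mathcal C-o(1)]\,\varepsilon\ln\frac1\varepsilon,\qquad 
\mathcal C=\tfrac12\big\|A^{1/2}JA^{1/2}\big\|_{\rm tr}-B, \tag{7}$$

where $\|\cdot\|_{\rm tr}$ is the trace norm.

The bound is sharp. Take $\phi(x_1)=\varepsilon^{-D/4}f(x_1/\sqrt\varepsilon)$, where $f$ is a fixed Schwartz function with phase-space covariance matrix $\Sigma$. Then

$$S_\infty=\big[\operatorname{tr}(\Sigma JAJ^T)-B+o(1)\big]\,\varepsilon\ln\frac1\varepsilon, \tag{8}$$

and the infimum of the coefficient is $\mathcal C$. If $A$ is positive definite, the minimizing profiles are exactly the Gaussians with

$$\Sigma=\tfrac12A^{1/2}\,\big|A^{1/2}JA^{1/2}\big|^{-1}A^{1/2}. \tag{9}$$

For $D=1$ this reads $\Sigma=A/(2\sqrt{\det A})$, so the target should have the phase-space shape of the kicks. This explains when Eq. (1) succeeds. A hard wall has $\Delta=-2Z$, so its kicks have the shape of the projectile. For a Gaussian projectile, Eq. (9) then reduces to Eq. (1), and $\mathcal C=0$.

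For other interactions the two shapes can be very different. Take an isotropic Gaussian projectile centered at the origin, and let $k\sigma_2\to\infty$ at fixed $k$ after the heavy-target limit. Consider any smooth central potential of finite range in $D\ge2$ whose cross section at $k$ is nonzero. Appendix B shows that Eqs. (9) and (7) then reduce to Eqs. (2) and (3), and that

$$S_{\rm matched}/S_{\min}\simeq k\sigma_2. \tag{10}$$

For the one-dimensional delta potential, the right side of Eq. (2) is divided by $\sqrt T$, while $\lambda_*$ and the ratio in Eq. (10) are multiplied by $\sqrt T$.

Finally, we drop the assumption that the target is heavy. Let $D\ge2$, let the masses be arbitrary and fixed, and let $V\ne0$ be smooth, central, and of finite range. The projectile is an isotropic Gaussian of fixed width, centered at the origin, with velocity $ve$, where $|e|=1$ and $v\to\infty$. Define

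$$\chi(y)=\int_{-\infty}^{\infty}V(y+\tau e)\,d\tau .$$

Suppose first that the target is also a fixed isotropic Gaussian, at rest at the origin, and set $w=\sigma_1^2/(\sigma_1^2+\sigma_2^2)$. Let $\chi_n$ be the Hermite component of $\chi$ of degree $n$ with respect to the Gaussian distribution of $y$. Appendix C proves that

$$S_\infty=[\mathcal E(w)+o(1)]\frac{\ln v^2}{v^2},\qquad 
\mathcal E(w)=\sum_{n\ge2}\langle\chi_n^2\rangle\,[1-w^n-(1-w)^n], \tag{11}$$

with at least one nonzero term.

Holding $\sigma_1^2+\sigma_2^2$ fixed keeps the weights $\langle\chi_n^2\rangle$ and the leading scattering probability fixed. The function $\mathcal E$ is then strictly concave, is symmetric about $w=1/2$, and vanishes at both ends. Matched packets have $w=\varepsilon$, which is not even a local minimum of $\mathcal E$. For equal masses it is the unique maximum. This disproves the conjecture of Ref. [8] for every $D\ge2$ and every mass ratio.

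Equation (11) favors a target that narrows as $v$ grows. Put $u=p_1/(m_1v)$, and call a family of target states localized if, for some $\theta>0$ and every $N$,

$$\big\|(x_1^2+u^2)^{N/2}\phi\big\|=O(v^{-\theta N}).$$

No shape is prescribed. Appendix C shows that every localized family satisfies

$$S_\infty\ge[1-o(1)]\,\frac{\sigma_2\langle|\nabla\chi|^2\rangle}{m_1}\,\frac{\ln v^3}{v^3}, \tag{12}$$

where the average is over $|\psi|^2$. The constant is sharp. It is approached by Gaussians whose transverse widths obey Eq. (2) and whose longitudinal width is a large multiple of the transverse one. The momentum transferred along a straight path is $-\nabla\chi/v$, so this minimum is again Eq. (3). It lies below the matched value by a factor of order $v$.

In summary, matching masses and widths does not in general minimize scattering entanglement. For heavy targets and for fast collisions, we have found the leading term of the minimum over localized target states and identified the packets that attain or approach it. Their widths are governed by the kicks that the collision delivers. The optimality statements are asymptotic, and the minimum for comparable masses at moderate speed remains open.

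## APPENDIX A: ENTROPY AND UNCERTAINTY ESTIMATES

Let $\zeta=(\xi,\pi)$ be canonical operators for the target, with $[\zeta_a,\zeta_b]=iJ_{ab}$. Let $g=(g_1,\dots,g_{2D})$ be projectile vectors whose Gram matrix has real part $K$ and imaginary part $K'$. For a unit vector $f$ with covariance $\Sigma$,

$$E_g(f):=\Big\|\sum_a(\zeta_a-\langle\zeta_a\rangle)f\otimes g_a\Big\|^2=\operatorname{tr}(\Sigma K)-\sum_jK'_{j,D+j}. \tag{A1}$$

If $K>0$, Williamson's theorem [17] gives canonical coordinates in which $\zeta\cdot K\zeta=\sum_j\nu_j(\xi_j'^2+\pi_j'^2)$, where $\pm i\nu_j$ are the eigenvalues of $K^{1/2}JK^{1/2}$. The minimizers of Eq. (A1) are the displaced ground states of these oscillators, and

$$\mathcal C_g:=\inf_fE_g(f)=\tfrac12\big\|K^{1/2}JK^{1/2}\big\|_{\rm tr}-\sum_jK'_{j,D+j}. \tag{A2}$$

Adding a vanishing positive multiple of the identity extends Eq. (A2) to singular $K$. The right side is continuous in the Gram matrix.

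For a two-particle unit vector $\Phi$, let $1-\lambda$ be its largest Schmidt weight. No weight exceeds $1-\lambda$, and none of the others exceeds $\lambda$. Its entropy therefore obeys

$$S(\Phi)\ge\lambda\max\{1,\ln(1/\lambda)\}, \tag{A3}$$

and the right side increases with $\lambda$.

**Lemma 1.** Suppose that, as $\eta\to0$, the unit vectors $\Phi$ satisfy

$$\Phi=f\otimes\psi_\eta+\eta\,\Xi+o(\eta),\qquad \|\zeta\Phi\|=O(\eta^{-c})$$

for some $c\ge0$, where $f$ and $\psi_\eta\to\psi_0$ are unit vectors. Let $\Xi^\perp$ be the projection of $\Xi$ onto $f^\perp\otimes\psi_0^\perp$. Then

$$S(\Phi)=[\|\Xi^\perp\|^2+o(1)]\,\eta^2\ln\eta^{-2}.$$

*Proof.* The parts of $\Xi$ of the forms $f'\otimes\psi_0$ and $f\otimes\psi'$ can be absorbed into the product vector with error $o(\eta)$. Local unitaries tending to the identity then bring $\Phi$ to the form

$$[1+o(1)]\,f\otimes\psi_0+\eta\,\Xi^\perp+o(\eta).$$

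Singular values are Lipschitz from the Hilbert–Schmidt norm to $\ell^2$. Hence the nonleading Schmidt weights, divided by $\eta^2$, converge in $\ell^1$ to the Schmidt weights $r_j$ of $\Xi^\perp$.

The leading weight contributes $O(\eta^2)$ to the entropy, and the next $n$ contribute $[\sum_{j\le n}r_j+o(1)]\eta^2\ln\eta^{-2}$. For any $\vartheta>0$, we can choose $n$ so that the rest have total weight $\lambda_>\le\vartheta\eta^2$ for small $\eta$.

After normalization, this remaining part of the target state has $\langle\zeta^2\rangle=O(\eta^{-2c}/\lambda_>)$. Comparison with a thermal state bounds its entropy by $D\ln(C\langle\zeta^2\rangle)$. For small $\eta$, its contribution is thus at most

$$\lambda_>\ln(1/\lambda_>)+D\lambda_>\ln(C\eta^{-2c}/\lambda_>)\le C'\vartheta\,\eta^2\ln\eta^{-2},$$

with $C'$ independent of $\vartheta$. Let $\vartheta\to0$. ∎

For the lower bounds, let $h\to0$, set $\hat z=\sqrt h\,\zeta$, and let $\mathrm{Op}(c)$ be the Weyl-ordered operator $c(\hat z)$. We call a family of symbols bounded if the symbols and each of their derivatives are uniformly bounded. For such families $\mathrm{Op}(c)$ is uniformly bounded, and in operator norm [18]

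$$[\mathrm{Op}(c),\mathrm{Op}(c')]=ih\,\mathrm{Op}(\nabla c\cdot J\nabla c')+O(h^2). \tag{A4}$$

Writing $c(z)-c(0)=z\cdot\int_0^1\nabla c(tz)\,dt$ and moving $\hat z$ to the right also gives

$$\|[\mathrm{Op}(c)-c(0)]\phi\|=O(\|\hat z\phi\|+h). \tag{A5}$$

The next lemma adapts the idea of Melin's inequality [19].

**Lemma 2.** Let $\phi$ and $\Phi$ be unit vectors with $\|\hat z\phi\|\to0$ and $\Phi-\phi\otimes\psi_0\to0$. Suppose that, for each $\alpha$ in a dense subspace of projectile vectors, the partial inner product has the form

$$\langle\alpha|\Phi\rangle_2=\beta_\alpha\phi+\gamma\,\mathrm{Op}(c_\alpha)\phi+o(\gamma\sqrt h).$$

Here $\gamma>0$ and $\beta_\alpha$ are numbers that may depend on $h$, the symbols $c_\alpha$ are bounded, and $\nabla c_\alpha(0)\to\langle\alpha,g\rangle$. Then, with $Q=1-|\psi_0\rangle\langle\psi_0|$,

$$\liminf\frac{\lambda}{\gamma^2h}\ge\mathcal C_{Qg}.$$

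*Proof.* Choose a finite-dimensional subspace $\mathcal F$ of the dense subspace, not orthogonal to $\psi_0$. Extending from a basis makes the hypothesis uniform on its unit sphere. The leading projectile Schmidt vector $\psi'$ tends to $\psi_0$ up to a phase. If $\{\alpha_m\}$ is an orthonormal basis of $\mathcal F\cap\psi'^\perp$, then

$$\sqrt\lambda\ge\Big(\sum_m\|\langle\alpha_m|\Phi\rangle_2\|^2\Big)^{1/2}\ge\gamma\Big(\sum_m\|L_m\phi\|^2\Big)^{1/2}-o(\gamma\sqrt h),$$

where $L_m=\beta_{\alpha_m}/\gamma+\mathrm{Op}(c_{\alpha_m})$.

Write $L_m=H_{2m-1}+iH_{2m}$ with Hermitian $H_l$. Let the rows of the real matrix $\mathcal N$ be the gradients of their symbols at the origin. Constants drop out of commutators, so by Eqs. (A4) and (A5) the matrix $G_{ll'}=\langle H_l\phi,H_{l'}\phi\rangle$ has

$$\operatorname{Im}G=\tfrac h2[\mathcal NJ\mathcal N^T+o(1)].$$

Since $G\ge0$, we have $\operatorname{Re}G\ge\pm i\operatorname{Im}G$, and hence $\operatorname{tr}G\ge\|\operatorname{Im}G\|_{\rm tr}$, an inequality familiar from quantum estimation theory [16]. Therefore

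$$\begin{aligned}
\sum_m\|L_m\phi\|^2&=\operatorname{tr}G-2\sum_m\operatorname{Im}G_{2m-1,2m}\\
&\ge h\Big[\tfrac12\|\mathcal NJ\mathcal N^T\|_{\rm tr}-\sum_m(\mathcal NJ\mathcal N^T)_{2m-1,2m}-o(1)\Big].
\end{aligned}$$

By the polar decomposition of $\mathcal N$, the first two terms in the bracket are Eq. (A2) for the Gram matrix $\sum_m\overline{\partial_ac_{\alpha_m}(0)}\,\partial_bc_{\alpha_m}(0)$. This matrix converges to $\langle g_a,\Pi g_b\rangle$, where $\Pi$ projects onto $\mathcal F\cap\psi_0^\perp$. The lower limit is thus at least $\mathcal C_{\Pi g}$. As $\mathcal F$ increases to a dense subspace, $\Pi g\to Qg$, and continuity completes the proof. ∎

## APPENDIX B: HEAVY-TARGET LIMIT

Here $h=\varepsilon$ and $\hat z=(x_1,\varepsilon p_1)$. Set $\psi_0=s\psi$ and $g=-iJ[Z,s]\psi$, which exists by regularity. The Gram matrix of $Qg$ is $J\Gamma J^T$. Hence $\mathcal C_{Qg}=\mathcal C$, and $E_{Qg}(f)$ is the coefficient in Eq. (8).

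If $A>0$, write its Williamson form as $A=M(\nu\oplus\nu)M^T$, with $M$ symplectic and $\nu$ diagonal. Then $JAJ^T=M^{-T}(\nu\oplus\nu)M^{-1}$. The corresponding ground state has covariance $MM^T/2$, which is Eq. (9).

*Lower bound.* Weyl symbols are covariant under linear canonical transformations. If $s^{\rm W}$ is the distributional symbol of $s$, then $\mathcal S$ has symbol

$$s^{\rm W}\big(x_2-x_1,\,(1-\varepsilon)p_2-\varepsilon p_1\big).$$

For Schwartz $\alpha$, integrate this against the Wigner function $\mathcal W(x_2,p_2)$ of $|\psi\rangle\langle\alpha|$. The result is the exact identity

$$\langle\alpha|\mathcal S\Psi\rangle_2=\mathrm{Op}(c_\alpha)\phi,\qquad 
c_\alpha(z)=\operatorname{Tr}\big[e^{-iz\cdot JZ}s\,e^{iz\cdot JZ}\Lambda_\varepsilon\big],$$

where $\Lambda_\varepsilon$ has Wigner function $(1-\varepsilon)^{-D}\mathcal W\big(y,q/(1-\varepsilon)\big)$.

The kernel of $\Lambda_\varepsilon$ converges to that of $|\psi\rangle\langle\alpha|$ in the Schwartz topology. Derivatives in $z$ replace $\Lambda_\varepsilon$ by iterated commutators with $Z$, and these converge in trace norm. The symbols $c_\alpha$ are therefore bounded, with

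$$c_\alpha(0)\to\langle\alpha,s\psi\rangle,\qquad \nabla c_\alpha(0)\to\langle\alpha,g\rangle.$$

By Eq. (A5), $\langle\phi\otimes\alpha,\mathcal S\Psi\rangle\to\langle\alpha,s\psi\rangle$. Approximating $s\psi$ by such $\alpha$ shows that $\mathcal S\Psi-\phi\otimes s\psi\to0$. Lemma 2 with $\gamma=1$, followed by Eq. (A3), proves Eq. (7).

*Fixed profiles.* Put $\eta=\sqrt\varepsilon$, and scale both $x_1$ and the center-of-mass position by $\eta$. The change to center-of-mass coordinates becomes

$$(UF)(\xi,y)=F\big(\xi-\eta y,\,(1-\eta^2)y+\eta\xi\big),\qquad U=e^{-i\eta\pi\cdot y}e^{i\eta\xi\cdot q},$$

and $\mathcal S=U^\dagger sU$. Both $f\otimes\psi$ and $f\otimes s\psi$ lie in the domains of the two generators. Differentiating at $\eta=0$ gives

$$\mathcal S(f\otimes\psi)=f\otimes s\psi+\eta\sum_a\zeta_af\otimes g_a+o(\eta).$$

Equation (4) reads $\mathcal S^\dagger\zeta\mathcal S=\zeta-\eta\Delta$, so $\|\zeta\mathcal S\Psi\|$ is bounded. Lemma 1 now proves Eq. (8). It also covers the matched target, whose profile differs from a Gaussian of width $\sigma_2$ by $O(\varepsilon)=o(\eta)$.

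*Broad projectiles.* Let $\hat\psi(q)\propto e^{-\sigma_2^2|q-ke|^2}$, with $\sigma_2\to\infty$. For $D\ge2$, write $q=\kappa n$ with $|n|=1$. The operator $s-1$ acts on each sphere through a kernel $t(\kappa;n,n')$ proportional to the scattering amplitude. For a potential of finite range, this kernel is smooth for $\kappa>0$ [20].

By regularity, we may cut $\hat\psi$ off smoothly outside $|q-ke|<k/2$ with exponentially small error. Using $y=i(n\partial_\kappa+\kappa^{-1}\nabla_n)$ and integrating by parts on the sphere, we find

$$[q,s]\hat\psi=\int\kappa(n-n')\,t\,\hat\psi\,dn',\qquad 
[y,s]\hat\psi=\int\big[i(n-n')\,t\,\partial_\kappa\hat\psi+t_1\hat\psi\big]dn',$$

where $t_1$ is a bounded kernel.

Since $|\kappa n'-ke|^2=(\kappa-k)^2+\kappa k|n'-e|^2$, the Gaussian confines $\kappa-k$ and $n'-e$ to order $1/\sigma_2$. On this scale $\partial_\kappa\hat\psi=[-2\sigma_2^2(\kappa-k)+O(1)]\hat\psi$. With vanishing relative errors in $L^2$, it follows that

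$$[q,s]\hat\psi\simeq k(n-e)\psi_{\rm sc},\qquad [y,s]\hat\psi\simeq-2i\sigma_2^2(\kappa-k)(n-e)\psi_{\rm sc}.$$

Here $\psi_{\rm sc}\propto t(k;n,e)e^{-\sigma_2^2(\kappa-k)^2}$ is the leading scattered wave, and $\|\psi_{\rm sc}\|^2$ is of order $\sigma_2^{1-D}$.

The vector $s\psi$ concentrates in a shrinking cone around $e$. That cone carries a vanishing fraction of the norms of these commutators, so the mean values in $\Gamma$ are negligible. To leading order, $\kappa-k$ has mean zero and variance $1/(4\sigma_2^2)$ in $\psi_{\rm sc}$. Thus

$$\Gamma=k\sigma_2\,M_0\big[\Theta\oplus\Theta+o(\operatorname{tr}\Theta)\big]M_0^T,\qquad 
\Theta=\int(n-e)(n-e)^T|\psi_{\rm sc}|^2\,d^Dq,$$

with the symplectic matrix $M_0=\sqrt{\sigma_2/k}\,I\oplus\sqrt{k/\sigma_2}\,I$.

The matrix $\Theta/\operatorname{tr}\Theta$ does not depend on $\sigma_2$. It is positive definite because no open part of the sphere lies in a hyperplane. Equations (7) and (9) give $\mathcal C\simeq k\sigma_2\operatorname{tr}\Theta$ and $\Sigma=\frac12M_0[I+o(1)]M_0^T$. Since $\langle\Delta_q^2\rangle\simeq k^2\operatorname{tr}\Theta$ and $\varepsilon/k=1/(m_1v)$, these are Eqs. (3) and (2). For the matched target, the coefficient in Eq. (8) is $\simeq k^2\sigma_2^2\operatorname{tr}\Theta$, which proves Eq. (10).

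For the delta potential, Eq. (6) gives $\|\Delta_q\psi\|^2\to4Rk^2$ and $\langle\Delta_q\rangle\to-2Rk$, so that $A_{qq}\to4RTk^2$. It also gives $A_{yy}\simeq4R\sigma_2^2$ and $\Gamma_{yq}=o(\sigma_2)$. The factors of $\sqrt T$ follow from Eqs. (7)–(9).

## APPENDIX C: HIGH-SPEED LIMIT

We follow the high-velocity approach of Enss and Weder [21], but retain the motion of the target. Remove the boost of the projectile by a local unitary, and set $h=1/(m_1v)$ and $\hat z=(x_1,u)$. The freely evolved separation at time $\tau/v$ is

$$Y_\tau=y+\tau\Big(e+\frac{p_2}{m_2v}-u\Big).$$

For a localized family, expansion in ladder operators shows that every monomial of degree $N$ in $\hat z$, applied to $\phi$, has norm $O(v^{-\theta N})$.

Let $\phi$ be localized or a fixed Gaussian. Smooth momentum cutoffs change $\Psi$ by $O(v^{-\infty})$, meaning faster than any power. They produce a vector $\tilde\Psi$ with bounded $y$ moments, supported where

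$$\omega:=1+e\cdot\Big(\frac{p_2}{m_2v}-u\Big)\ge\tfrac12 .$$

Let $r_0$ be the range of $V$, and let $P_\tau$ project onto $|e\cdot Y_\tau|\le r_0$. For $F$ supported where $\omega\ge1/2$, the identity $\tau F=(e\cdot Y_\tau-e\cdot y)\omega^{-1}F$ gives

$$|\tau|\,\|P_\tau F\|\le r_0\|P_\tau\omega^{-1}F\|+\|P_\tau(e\cdot y)\omega^{-1}F\|.$$

The vectors $\omega^{-1}F$ and $(e\cdot y)\omega^{-1}F$ inherit the support condition and the bounded $y$ moments. Iteration yields $\|V(Y_\tau)\tilde\Psi\|\le C_N|\tau|^{-N}$, uniformly in $v$.

We use one standard result. For a bounded potential of finite range, the scattering matrix at relative momentum $\kappa\to\infty$ differs from its first Born approximation by $O(\kappa^{-2})$ in operator norm [20]. Hence

$$\mathcal S\tilde\Psi=\tilde\Psi-\frac iv\int V(Y_\tau)\tilde\Psi\,d\tau+O(v^{-2}).$$

Restrict the integral to $|\tau|\le v^{1/8}$ and restore $\Psi$, both at a cost $O(v^{-\infty})$. The term $\tau p_2/(m_2v)$ in $Y_\tau$ comes from conjugation by $e^{i\tau p_2^2/(2m_2v)}$. Since $\|[p_2^2,V]F\|\le C(\|F\|+\|p_2F\|)$, dropping this term changes the integrand by $O(|\tau|/v)$. We obtain

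$$\mathcal S\Psi=\Psi-\frac iv\int_{|\tau|\le v^{1/8}}V(x_2+\tau e-x_1-\tau u)\Psi\,d\tau+O(v^{-7/4}). \tag{C1}$$

By Eq. (4) and regularity, the outgoing second moments grow at most polynomially in $v$, as Lemma 1 requires.

*Fixed widths.* For a fixed Gaussian target, the same commutator estimate removes $\tau u$, and

$$\mathcal S\Psi=\Psi-\frac iv\chi(y)\Psi+o(1/v).$$

Lemma 1 applies with $\eta=1/v$. In terms of expectations over the independent Gaussian variables $x_1$ and $x_2$,

$$\|\Xi^\perp\|^2=\mathbb E\chi^2-\mathbb E\big(\mathbb E[\chi|x_1]^2\big)-\mathbb E\big(\mathbb E[\chi|x_2]^2\big)+(\mathbb E\chi)^2.$$

The squared correlations of $y$ with $x_1$ and $x_2$ are $w$ and $1-w$. By Mehler's formula, the two subtracted terms are $\sum_n\langle\chi_n^2\rangle w^n$ and $\sum_n\langle\chi_n^2\rangle(1-w)^n$. The contributions of degrees zero and one cancel, leaving Eq. (11).

The transverse Fourier transform of $\chi$ is the restriction of the radial function $\hat V$ to a hyperplane, so $\chi\ne0$. Since $\chi$ vanishes at large impact parameter, it is not affine. Some $\chi_n$ with $n\ge2$ is therefore nonzero.

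*Lower bound.* Let $\phi$ be localized and let $\alpha$ be smooth with compact support. The partial inner product of the integrand of Eq. (C1) with $\alpha$ is

$$F_\alpha(x_1+\tau u-\tau e)\phi,\qquad F_\alpha(x')=\int\overline{\alpha(x)}\psi(x)V(x-x')\,d^Dx.$$

The function $F_\alpha$ is smooth and supported in some ball of radius $\tau_0/2$. For $|\tau|\ge\tau_0$, only the part of $\phi$ with $|x_1/\tau+u|\ge1/2$ contributes. The moment bounds make this part $O(v^{-\infty})$, uniformly in $\tau$.

The error in Eq. (C1) is $o(\sqrt h/v)$. Lemma 2 therefore applies with $\psi_0=\psi$, $\beta_\alpha=\langle\alpha,\psi\rangle$, $\gamma=1/v$, and the bounded symbol

$$c_\alpha(x_1,u)=-i\int_{-\tau_0}^{\tau_0}F_\alpha(x_1+\tau u-\tau e)\,d\tau .$$

For central $V$, we have $\int\tau V(x+\tau e)\,d\tau=-(e\cdot x)\chi(x)$. Differentiating the symbol at the origin gives

$$g=i\big(\nabla\chi,\;-(e\cdot x)\nabla\chi-\chi e\big)\psi .$$

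Choose $e$ as a coordinate axis. The nonzero components of $Qg$ have distinct parities under coordinate reflections, so their Gram matrix is diagonal. Equation (A1) becomes

$$E_{Qg}(f)=\frac{\langle|\nabla\chi|^2\rangle}{D-1}\sum_{j\perp e}\big(\operatorname{Var}\xi_j+\sigma_2^2\operatorname{Var}\pi_j\big)+\operatorname{Var}\chi\,\operatorname{Var}\pi_e. \tag{C2}$$

Its infimum is $\sigma_2\langle|\nabla\chi|^2\rangle$. Since $\gamma^2h=1/(m_1v^3)$, Eq. (A3) proves Eq. (12).

*Sharpness.* Take $\phi(x_1)=h^{-D/4}f(x_1/\sqrt h)$ with $f$ Gaussian. This family is localized with $\theta=1/2$. The components of $x_1+\tau u$ commute with one another and with $x_2$, so we may expand Eq. (C1) in them by Taylor's theorem. The second-order remainder is $O(v^{-1}h\,v^{3/8})=O(v^{-13/8})$. With $\eta=\sqrt h/v$, this gives

$$\mathcal S\Psi=f\otimes e^{-i\chi/v}\psi+\eta\sum_a\zeta_af\otimes g_a+o(\eta).$$

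By Lemma 1, $S_\infty=[E_{Qg}(f)+o(1)]\eta^2\ln\eta^{-2}$. Real Gaussians approach the infimum of Eq. (C2) when $\operatorname{Var}\xi_j=\sigma_2/2$ for $j\perp e$ and $\operatorname{Var}\pi_e\to0$. Their transverse position variance is $h\sigma_2/2$, which is Eq. (2).

## APPENDIX D: REGULARITY OF THE SCATTERING OPERATOR

Let $D\ge2$, and let $V$ be smooth and central with range $r_0$. In each partial wave, $s$ multiplies by $e^{2i\delta_\ell(\kappa)}$. It therefore preserves $\|qF\|$ and the angular part of $\|\nabla_q\hat F\|$. For the radial part, it suffices to show that, uniformly in $\ell$,

$$|\delta_\ell'(\kappa)|\le C\quad(\kappa\ge\tfrac12),\qquad 
|\delta_\ell'(\kappa)|\le\frac C{\kappa\ln^2\kappa}\quad(\kappa<\tfrac12). \tag{D1}$$

Indeed, for $D\ge2$ the origin is removable for $H^1$ functions, and Hardy's inequality bounds $\int_{\kappa<1/2}|\hat F|^2(\kappa\ln\kappa)^{-2}d^Dq$ by $C\|\hat F\|_{H^1}^2$.

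Put $W=2\mu V$, $\nu=\ell+D/2-1$, and $L=\nu^2-1/4$. Let $\varphi$ be the regular solution of $\varphi''=(L/r^2+W-\kappa^2)\varphi$ with unit asymptotic amplitude. A variation $dW$ changes the phase shift by $-\kappa^{-1}\int\varphi^2\,dW\,dr$. The phase shift is also invariant under $\kappa\to a\kappa$ and $W(r)\to a^2W(ar)$. Together these facts give

$$\delta_\ell'(\kappa)=\kappa^{-2}\int_0^{r_0}(2W+rW')\varphi^2\,dr. \tag{D2}$$

For large $\ell$, the function $\varphi'^2+(\kappa^2-L/r^2-W)\varphi^2$ runs from $0$ at the origin to $\kappa^2$ at infinity. Its derivative is $(2L/r^3-W')\varphi^2$. Once $\ell$ exceeds a threshold independent of $\kappa$, this derivative is nonnegative everywhere and at least $\varphi^2$ for $r\le r_0$. Thus $\int_0^{r_0}\varphi^2dr\le\kappa^2$, and Eq. (D2) proves Eq. (D1) for these $\ell$.

Finitely many partial waves remain. For each, $\delta_\ell'$ is continuous on $\kappa>0$. It is bounded at large $\kappa$ by Eq. (D2), because the radial Born series keeps $\varphi$ bounded. At small $\kappa$, either $\delta_\ell$ is constant or matching to Bessel functions at $r_0$ gives the effective-range form [22]

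$$\cot\delta_\ell=\kappa^{-2\nu}f_\ell(\kappa^2)+c_D\ln\kappa .$$

Here $f_\ell$ is meromorphic near zero, and $c_D$ equals $2/\pi$ for even $D$ and zero for odd $D$. The first term is a Laurent series in $\kappa$.

Now use $\delta_\ell'=-(\cot\delta_\ell)'/(1+\cot^2\delta_\ell)$. If the Laurent series has a pole, or if $c_D=0$, then $\delta_\ell'=O(1)$. Otherwise $\delta_\ell'=O(1/(\kappa\ln^2\kappa))$. This completes the proof of Eq. (D1).

---

[1] E. Joos and H. D. Zeh, Z. Phys. B **59**, 223 (1985).

[2] K. Hornberger and J. E. Sipe, Phys. Rev. A **68**, 012105 (2003).

[3] W. H. Zurek, S. Habib, and J. P. Paz, Phys. Rev. Lett. **70**, 1187 (1993).

[4] L. S. Schulman, Phys. Rev. A **57**, 840 (1998); Phys. Rev. Lett. **92**, 210404 (2004).

[5] F. Schmüser and D. Janzing, arXiv:quant-ph/0601177.

[6] N. L. Harshman and P. Singh, arXiv:0712.0014.

[7] W. Hahn and B. V. Fine, arXiv:1104.5421.

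[8] Z. G. Nicolaou, B. Xu, and A. E. Motter, Phys. Rev. A **99**, 012316 (2019).

[9] J. Wang, C. K. Law, and M.-C. Chu, arXiv:quant-ph/0601041.

[10] R. Weder, arXiv:1109.4005; arXiv:1211.5676.

[11] I. Low and Z. Yin, arXiv:2405.08056.

[12] Y. Wang and C. P. Koch, arXiv:2511.02925.

[13] Y.-H. Zheng and J. Gu, arXiv:2610.10704.

[14] D. Dürr, R. Figari, and A. Teta, arXiv:quant-ph/0210199; R. Adami, R. Figari, D. Finco, and A. Teta, arXiv:math-ph/0512023.

[15] C. M. Caves, Phys. Rev. Lett. **54**, 2465 (1985).

[16] A. S. Holevo, Probl. Inf. Transm. **9**, 177 (1973); *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982), Chap. VI.

[17] J. Williamson, Am. J. Math. **58**, 141 (1936).

[18] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chap. 4.

[19] A. Melin, Ark. Mat. **9**, 117 (1971).

[20] D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory* (AMS, 2010), Chaps. 6–8.

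[21] V. Enss and R. Weder, J. Math. Phys. **36**, 3902 (1995).

[22] H.-W. Hammer and D. Lee, Ann. Phys. (N.Y.) **325**, 2212 (2010).
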